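\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\supp}{supp}

\title{Flexibility of the Effective Hamiltonian\\ in the Non Convex Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective Hamiltonian of a Tonelli system is a symplectic invariant, and it describes the action minimizing invariant measures. We show that without convexity this link with the dynamics is lost. Given continuous Hamiltonians $H,K$ on $\T^n\times\R^n$ with $\inf H\le K\le\sup H$, we construct Hamiltonian diffeomorphisms $\phi_j$, with Hofer norm tending to zero, such that the viscosity solutions for $H\circ\phi_j$ converge to those for $K$. The same sequence works for first and second order equations. In particular, if $H$ is coercive, the effective Hamiltonians of its conjugates are dense among all continuous functions $G\ge\min H$. After adding one degree of freedom, any effective Hamiltonian is realized exactly, on compact sets and up to a constant, by a conjugate of any system. Finally, every convex coercive Hamiltonian has a conjugate for which no Mather measure with cohomology class in a given ball is invariant.
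\end{abstract}

\section{Introduction}

Two classical objects are attached to a smooth Hamiltonian $H:\T^n\times\R^n\to\R$, where $\T^n=\R^n/\Z^n$ and $n\ge1$. The first is the flow $\Phi_H^t$ of the vector field $X_H$ given by
\begin{equation}\label{ode}
\dot{\mathbf x}=D_pH(\mathbf x,\mathbf p),\qquad \dot{\mathbf p}=-D_xH(\mathbf x,\mathbf p).
\end{equation}
The second is the cell problem
\begin{equation}\label{cell}
H(x,P+Du)=\ov H(P)\quad\text{in }\T^n,\qquad P\in\R^n.
\end{equation}
We say that $H$ is \emph{coercive} if $H(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$.

\begin{thm}[See \cite{LPV}]\label{lpv}
Let $H$ be continuous and coercive. For each $P\in\R^n$ there is exactly one number $\ov H(P)$ for which \eqref{cell} has a viscosity solution. The solutions are Lipschitz, and $\ov H$ is continuous.
\end{thm}

The function $\ov H$ is the \emph{effective Hamiltonian}. When the solutions of \eqref{cell} generate a smooth canonical transformation, $\ov H$ is just $H$ written in action-angle variables. A guiding problem of weak KAM theory is to find out what $\ov H$ says about \eqref{ode} when this is not the case (see \cite{EG}, \cite{CGT}, \cite{QTY}).

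We study this problem by keeping the dynamics fixed and changing the canonical coordinates. Let $\Ham$ be the group of time-one maps of the Hamiltonian flows generated by functions $f\in C_c^\infty([0,1]\times\T^n\times\R^n)$. For $\phi\in\Ham$ we call $H\circ\phi$ a \emph{conjugate} of $H$. Its flow is $\phi^{-1}\circ\Phi_H^t\circ\phi$. The map $\phi$ matches the invariant measures of the two flows, and preserves their energies, actions, rotation vectors and entropies.

\subsection{Known results: convex Hamiltonians}

Suppose that $H$ is Tonelli, that is, $D^2_{pp}H>0$ and $H$ is superlinear in $p$. Then $\ov H$ is Mather's $\alpha$ function \cite{Mat}. The number $\ov H(P)$ is the energy of the invariant measures that minimize the action in the cohomology class $P$, and the subdifferential of $\ov H$ at $P$ is the set of their rotation vectors (see also \cite{F}, \cite{EG}). Although these measures are defined through the Lagrangian, they do not depend on the choice of canonical coordinates.

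\begin{thm}[See \cite{B}]\label{bernard}
Let $\phi\in\Ham$. If both $H$ and $H\circ\phi$ are Tonelli, then $\ov{H\circ\phi}=\ov H$.
\end{thm}

\subsection{Non convex Hamiltonians}

Cagnetti, Gomes and Tran \cite{CGT} extended the notion of Mather measure beyond the convex case.

\begin{defn}\label{mather}
A probability measure $\mu$ on $\T^n\times\R^n$ is a \emph{Mather measure} for $H$ and $P$ if
\begin{itemize}
\item[(a)] $H=\ov H(P)$ $\mu$-a.e.;
\item[(b)] $\int (p-P)\cdot D_pH\,d\mu=0$;
\item[(c)] $\int D_pH\cdot Dv\,d\mu=0$ for every $v\in C^1(\T^n)$.
\end{itemize}
\end{defn}

Under the growth condition
\begin{equation}\label{growth}
\tfrac12H^2+D_xH\cdot p\to+\infty\quad\text{as }|p|\to\infty,\text{ uniformly in }x,
\end{equation}
they obtained such measures by applying the adjoint method of \cite{Ev} to the viscous problem
\begin{equation}\label{vcell}
-\nu\Delta u+H(x,P+Du)=\ov H^{\,\nu}(P)\quad\text{in }\T^n,
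\end{equation}
and letting $\nu\to0$. The defect of invariance of the limit is a matrix of \emph{dissipation measures}. They proved that it vanishes for uniformly quasiconvex Hamiltonians, and sketched an example with $n=1$ in which it does not, for one value of $P$.

Other differences from the convex case are known. Viscosity solutions need not coincide with the variational solutions of symplectic topology (see \cite{W}). Roos \cite{R} showed that their graphs can leave the wavefront for every Hamiltonian $H(p)$ with bounded Hessian that is neither convex nor concave. Davini and Zavidovique \cite{DZ} showed that multi-time equations with commuting Hamiltonians may have no viscosity solution. On the other hand, Viterbo \cite{V} used variational solutions to define a different effective Hamiltonian, which is a symplectic invariant and leads to invariant measures \cite{Vi}. These works show that the convex theory does not carry over to $\ov H$ unchanged, but they do not determine how much of it remains. We address the following questions.

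\begin{itemize}
\item \textbf{Question 1:} Which restrictions does the flow impose on $\ov H$, on $\ov H^{\,\nu}$, and more generally on viscosity solutions?
\item \textbf{Question 2:} Do fine features of $\ov H$, such as corners, flat pieces or smoothness, have a dynamical meaning?
\item \textbf{Question 3:} Can invariance be recovered by a better choice of Mather measure, or by moving $P$?
\end{itemize}

Our main result, Theorem \ref{main}, answers Question 1. Let $H$ and $K$ satisfy
\begin{itemize}
\item[(A1)] $H,K:\T^n\times\R^n\to\R$ are continuous;
\item[(A2)] $\inf H\le K(x,p)\le\sup H$ for all $(x,p)$.
\end{itemize}
We construct $\phi_j\in\Ham$ such that, for every degenerate elliptic $F$, limits of viscosity solutions of
\[
w_t+F(x,t,w,Dw,D^2w)+(H\circ\phi_j)(x,Dw)=0
\]
solve the same equation with $K$ in place of $H\circ\phi_j$. Both the Hofer norm of $\phi_j$ and the volume of its support tend to zero. As a consequence, for every coercive $H$,
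\begin{equation}\label{closure}
\text{closure of }\big\{\ov{H\circ\phi}:\ \phi\in\Ham\big\}=\big\{G\in C(\R^n):\ G\ge\min H\big\}
\end{equation}
in the topology of locally uniform convergence (Corollary \ref{dense}). Thus Theorem \ref{bernard} fails as badly as it can: only the trivial lower bound survives. The approximation holds simultaneously for the constants $\ov H^{\,\nu}$, so a fixed positive viscosity does not restore any rigidity (Theorem \ref{eff}).

The reason is that a viscosity solution is determined, up to a small error, by finitely many test functions, and that these may have corners of the appropriate sign. By adding corners we break the graphs of their gradients into tiny Lagrangian pieces, which meet only at their centers (Section \ref{sec:test}). Such pieces can be sent anywhere in phase space at almost no cost (Section \ref{sec:ham}).

A density theorem cannot settle Question 2, and for this we prove an exact statement (Theorem \ref{exact}). Add a pair of variables $(y,q)\in\T\times\R$. Given any smooth coercive $H$ and $K$, and $R>0$, some conjugate of $q+H(x,p)$ has effective Hamiltonian
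\[
Q+\ov K(P)+\text{constant}\qquad\text{for all }|P|,|Q|\le R.
\]
So every effective Hamiltonian appears, with all its fine structure, for a completely integrable flow. Conversely, a polynomial effective Hamiltonian is compatible with any dynamics.

The answer to Question 3 is also negative. Every smooth convex coercive Hamiltonian has a conjugate for which no Mather measure with $|P|\le R$ is invariant (Theorem \ref{noinv}). Section \ref{sec:ex} contains examples and a comparison with Viterbo's theory.

We point out that our conjugates oscillate strongly. The results concern the class of all Hamiltonians, and do not exclude a dynamical interpretation of $\ov H$ within a special class such as $H(p)+V(x)$.

\section{Test functions with fragmented gradients}\label{sec:test}

Functions on $\T^n$ are identified with periodic functions on $\R^n$. For matrices and higher derivatives, $|\cdot|$ is the operator norm. We say that $\pi$ \emph{touches $v$ from above} at $x_0$ if $\pi(x_0)=v(x_0)$ and $\pi\ge v$ near $x_0$. Touching from below is defined by reversing the inequality.

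\begin{defn}
A \emph{plaque} with \emph{center} $(m,p_0)$ is the projection to $\T^n\times\R^n$ of a set
\[
\big\{(x,\,p_0+B(x-m)):\ x\in m+[-\delta/2,\delta/2]^n\big\},
\]
where $B$ is a symmetric matrix and $0<\delta\le1/2$.
\end{defn}

\begin{prop}\label{net}
Let $K$ be continuous and $\eta\in(0,1]$. There is a finite family of plaques, with union $N$, having the following properties.
\begin{itemize}
\item[(1)] Two different plaques can meet only at a point which is the center of both.
\item[(2)] The oscillation of $K$ on each plaque is at most $\eta$.
\item[(3)] Let $v\in C^3(\T^n)$ satisfy $|Dv|,|D^2v|,|D^3v|\le1/\eta$. Then there are $v^\pm\in C(\T^n)$ with $|v^\pm-v|\le\eta$ such that, at every point $x_0$, the function $v^+$ is touched from above by a quadratic polynomial $\pi$ with
\begin{equation}\label{touch}
(x_0,D\pi(x_0))\in N,\qquad |D\pi(x_0)-Dv(x_0)|+|D^2\pi-D^2v(x_0)|\le\eta.
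\end{equation}
Likewise, $v^-$ is touched from below at $x_0$ by a quadratic polynomial satisfying \eqref{touch}.
\end{itemize}
\end{prop}

\begin{proof}
Set $R=1/\eta$ and $\gamma=\eta/10$.

\smallskip\noindent
\textbf{Step 1: a discrete family of affine maps.}
Choose a finite set $\mathcal M$ of rational symmetric matrices such that every symmetric matrix of norm at most $R+1$ is within $\gamma$ of $\mathcal M$, and $A-A'$ is invertible whenever $A\ne A'$ belong to $\mathcal M$. The matrices can be selected one at a time, since the invertibility conditions are open and dense.

Let $\rho$ be the reciprocal of a positive integer, so small that $r:=2\sqrt n\,\rho$ satisfies $Rr\le\gamma/2$. In particular $r\le1/20$. Take $k\in\mathbb N$ such that $\sqrt n/k\le\gamma r/12$ and $kA$ has integer entries for all $A\in\mathcal M$. Let $\mathcal E$ be the set of maps
\[
\ell(x)=Ax+b,\qquad A\in\mathcal M,\quad b\in k^{-1}\Z^n.
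\]
This set is invariant under integer translations of $x$.

Fix $\theta\in(0,\gamma)$ with $|(A-A')\xi|\ge5\theta|\xi|$ for all $\xi\in\R^n$ and all $A\ne A'$ in $\mathcal M$. If $\ell,\ell'\in\mathcal E$ have different linear parts, then $\ell-\ell'$ has a unique zero. All these zeros are rational points with a common denominator. Hence there are arbitrarily small $\delta>0$, with $1/\delta\in\mathbb N$, such that all of them lie in $\delta\Z^n$. We require also $\sqrt n\,\delta\le1/2$ and $5\theta\sqrt n\,\delta\le1/k$. Writing $d(x)=\operatorname{dist}(x,\delta\Z^n)$, we get
\begin{equation}\label{sep}
|\ell(x)-\ell'(x)|\ge5\theta\,d(x)\qquad\text{for all }x\in\R^n\text{ and all }\ell\ne\ell'\text{ in }\mathcal E.
\end{equation}
Indeed, for different linear parts this follows from the position of the zero, and for equal linear parts the left-hand side is at least $1/k$.

\smallskip\noindent
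\textbf{Step 2: the plaques.}
Consider the sets
\begin{equation}\label{plaques}
\big\{(x,\,\ell(x)+\sigma(x-m)):\ x\in m+[-\delta/2,\delta/2]^n\big\},
\end{equation}
with $\ell\in\mathcal E$, $m\in\delta\Z^n$ and $\sigma\in\{2\theta,-\theta\}$. Keep those that meet $\{|p|\le R+1\}$. This family is invariant under integer translations and finite modulo them, so it projects to a finite family of plaques. Their diameters are at most $C\delta$, with $C$ independent of $\delta$. Thus (2) holds if $\delta$ is small enough.

Suppose that two of the sets \eqref{plaques} meet above a point $x$, so that
\[
\ell(x)+\sigma(x-m)=\ell'(x)+\sigma'(x-m'),\qquad |x-m|=|x-m'|=d(x).
\]
If $d(x)=0$, the intersection point is the center of both. If $d(x)>0$, then $|\ell(x)-\ell'(x)|\le4\theta d(x)$, and \eqref{sep} forces $\ell=\ell'$. It follows that $|\sigma|=|\sigma'|$, hence $\sigma=\sigma'$, and finally $m=m'$. This proves (1).

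\smallskip\noindent
\textbf{Step 3: a minimum of polynomials.}
Let $v$ be as in (3). For each $z\in\rho\Z^n$ choose $\ell_z\in\mathcal E$, with linear part $A_z$, such that
\begin{equation}\label{choice}
\gamma I\le A_z-D^2v(z)\le3\gamma I,\qquad|\ell_z(z)-Dv(z)|\le\gamma r/12.
\end{equation}
We do this so that $\ell_{z+e}(x+e)=\ell_z(x)$ for $e\in\Z^n$. Let $g_z$ be the quadratic polynomial with $Dg_z=\ell_z$ and $g_z(z)=v(z)$. Since $Rr^3/6\le\gamma r^2/12$, Taylor's formula gives, for $|x-z|\le r$,
\begin{equation}\label{taylor}
\frac\gamma2|x-z|^2-\frac{\gamma r^2}6\le g_z(x)-v(x)\le\frac{3\gamma}2|x-z|^2+\frac{\gamma r^2}6,
\end{equation}
and also
\begin{equation}\label{jets}
|A_z-D^2v(x)|\le4\gamma,\qquad|\ell_z(x)-Dv(x)|\le\gamma.
\end{equation}
Define the periodic function
\[
\tilde v(x)=\min\{g_z(x):\ z\in\rho\Z^n,\ |x-z|\le r\}.
\]
For every $x$ there is $z\in\rho\Z^n$ with $|x-z|\le r/4$, and for this $z$ we have $g_z(x)-v(x)\le\frac{25}{96}\gamma r^2$ by \eqref{taylor}. If instead $|x-z|=r$, then $g_z(x)-v(x)\ge\frac{32}{96}\gamma r^2$. Therefore, near any point $x_0$, the function $\tilde v$ is the minimum of the finitely many polynomials $g_z$ with $|x_0-z|<r$. In particular $\tilde v$ is continuous, and $|\tilde v-v|\le\gamma$.

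\smallskip\noindent
\textbf{Step 4: adding corners.}
Set $v^+=\tilde v+\theta d^2$, so that $|v^+-v|\le2\gamma$. Given $x_0$, take an index $z$ attaining the minimum in $\tilde v(x_0)$ and a point $m\in\delta\Z^n$ nearest to $x_0$. Then
\[
\pi(x)=g_z(x)+\theta|x-m|^2
\]
touches $v^+$ from above at $x_0$. By \eqref{jets}, $|D\pi(x_0)-Dv(x_0)|\le2\gamma$ and $|D^2\pi-D^2v(x_0)|\le6\gamma$. Moreover, $D\pi(x_0)=\ell_z(x_0)+2\theta(x_0-m)$ has norm at most $R+1$, so $(x_0,D\pi(x_0))\in N$.

To construct $v^-$, replace the first condition in \eqref{choice} by $-3\gamma I\le A_z-D^2v(z)\le-\gamma I$, take the maximum instead of the minimum in Step 3, and subtract $\theta d^2/2$. The touching polynomials are now $g_z-\theta|x-m|^2/2$, and they correspond to the plaques with $\sigma=-\theta$.
\end{proof}

\section{Hamiltonian diffeomorphisms of small energy}\label{sec:ham}

We next prescribe the values of $H\circ\phi$ on the set $N$.

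\begin{defn}
A map $\phi\in\Ham$ is \emph{$\eta$-small} if it is generated by a function $f$ such that $\int_0^1\max|f(t,\cdot)|\,dt<\eta$ and $\supp f\subset[0,1]\times E$, where $E$ is compact and has Lebesgue measure less than $\eta$.
\end{defn}

The Hofer norm \cite{H} of an $\eta$-small map is less than $2\eta$. By concatenating and reparametrizing isotopies, the composition of an $\eta_1$-small map and an $\eta_2$-small map is $(\eta_1+\eta_2)$-small.

\begin{prop}\label{move}
Assume (A1)--(A2), and let $\eta$ and $N$ be as in Proposition \ref{net}. There is an $\eta$-small $\phi\in\Ham$ such that
\[
|H\circ\phi-K|\le2\eta\quad\text{on }N.
\]
\end{prop}

The proof uses two cut-off constructions which are familiar in symplectic geometry. We give the details.

\begin{lem}\label{cut}
Let $\eta'>0$.
\begin{itemize}
\item[(i)] Let $Z\subset\T^n\times\R^n$ be finite and $z,z'\notin Z$. There is an $\eta'$-small map which sends $z$ to $z'$ and fixes each point of $Z$.
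\item[(ii)] Let $\Lambda$ be a plaque with center $z$, let $U$ be a neighborhood of $z$, and let $Z$ be a compact set with $Z\cap\Lambda\subset\{z\}$. There is an $\eta'$-small map which sends $\Lambda$ into $\Lambda\cap U$ and fixes each point of $Z$.
\end{itemize}
\end{lem}

\begin{proof}
We denote by $\chi$ a smooth cut-off function, supported in the unit ball and equal to $1$ near the origin.

(i) The complement of $Z$ is connected, because the phase space has dimension at least two. Let $(\mathbf x(t),\mathbf p(t))$, $t\in[0,1]$, be a smooth path from $z$ to $z'$ which avoids $Z$. For small $\tau>0$ set
\[
f(t,x,p)=\chi\Big(\frac{x-\mathbf x(t)}\tau,\frac{p-\mathbf p(t)}\tau\Big)\Big[\dot{\mathbf x}(t)\cdot(p-\mathbf p(t))-\dot{\mathbf p}(t)\cdot(x-\mathbf x(t))\Big].
\]
The path is a trajectory of $f$. We have $|f|\le C\tau$, and $f$ is supported in the $\tau$-neighborhood of the path. As $\tau\to0$ this neighborhood avoids $Z$ and its measure tends to zero.

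(ii) Since $B$ is symmetric, $\xi=x-m$ and $\zeta=p-p_0-B(x-m)$ are canonical coordinates for $\xi\in(-1/2,1/2)^n$. In these coordinates $\Lambda=D\times\{0\}$, with $D=[-\delta/2,\delta/2]^n$. Take $a\in(0,\delta/2)$ such that $(\xi,0)\in U$ for $|\xi|\le a$. The compact set $\{\xi\in D:|\xi|\ge a\}\times\{0\}$ does not meet $Z$. So there is $b\in C_c^\infty((-1/2,1/2)^n)$, with $b\ge0$ and $b=1$ on $\{\xi\in D:|\xi|\ge a\}$, such that $(\supp b)\times\{0\}$ does not meet $Z$. Fix $\lambda>0$ with $e^{-\lambda}\operatorname{diam}D\le a$, and set
\[
f(\xi,\zeta)=-\lambda\,b(\xi)\,\chi(\zeta/\tau)\,\xi\cdot\zeta.
\]
On $\{\zeta=0\}$ the Hamiltonian equations are $\dot\xi=-\lambda b(\xi)\xi$ and $\dot\zeta=0$. Hence the time-one map sends $\Lambda$ into $\{|\xi|\le a\}\times\{0\}\subset\Lambda\cap U$. Both $\max|f|$ and the measure of $\supp f$ tend to zero with $\tau$, and $\supp f$ avoids $Z$ for small $\tau$.
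\end{proof}

\begin{proof}[Proof of Proposition \ref{move}]
Let $z_1,\dots,z_L$ be the distinct centers of the plaques. By (A1), (A2) and connectedness, each open set $\{|H-K(z_i)|<\eta\}$ is nonempty. Pick $z_i'$ in it, in such a way that the $2L$ points $z_i,z_i'$ are distinct. Moving one point at a time with Lemma \ref{cut}(i), we obtain an $\eta/2$-small map $\phi'$ with $\phi'(z_i)=z_i'$ for all $i$. Then
\[
U_i=\{|H\circ\phi'-K(z_i)|<\eta\}
\]
is a neighborhood of $z_i$.

For each plaque $\Lambda$, with center $z_i$, apply Lemma \ref{cut}(ii) with $U=U_i$ and with $Z$ equal to the union of the other plaques. This is allowed by Proposition \ref{net}(1). Each of the resulting maps sends its own plaque into itself and fixes all the others pointwise. Their composition $\phi''$ therefore sends every plaque centered at $z_i$ into $U_i$, and it can be taken $\eta/2$-small. By Proposition \ref{net}(2), the map $\phi=\phi'\circ\phi''$ has the required property.
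\end{proof}

\section{Flexibility of viscosity solutions}

We use the half-relaxed limits of Barles and Perthame \cite{BP},
\[
w^*(x,t)=\limsup_{j\to\infty,\ (x',t')\to(x,t)}w_j(x',t'),\qquad
w_*(x,t)=\liminf_{j\to\infty,\ (x',t')\to(x,t)}w_j(x',t').
\]
Subsolutions are upper semicontinuous and supersolutions are lower semicontinuous. We allow $w^*=-\infty$ and $w_*=+\infty$, and impose the viscosity inequalities only where these functions are finite. The following is the main result of the paper.

\begin{thm}\label{main}
Assume (A1)--(A2). There are $1/j$-small maps $\phi_j\in\Ham$ such that the Hamiltonians $H_j=H\circ\phi_j$, and any subsequence of them, have the following properties.
\begin{itemize}
\item[(i)] Let $\Omega\subset\R^n\times\R$ be open, and let $F_j,F$ be continuous and degenerate elliptic, with $F_j\to F$ locally uniformly. Let $w_j$ be viscosity subsolutions of
\[
w_t+F_j(x,t,w,Dw,D^2w)+H_j(x,Dw)=0\quad\text{in }\Omega,
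\]
locally uniformly bounded from above. Then $w^*$ is a viscosity subsolution of
\[
w_t+F(x,t,w,Dw,D^2w)+K(x,Dw)=0\quad\text{in }\Omega.
\]
The symmetric statement holds for supersolutions and $w_*$.
\item[(ii)] Let $0\le\nu_j\to\nu$, and let $w_j,u\in C(\T^n\times[0,T])$ be viscosity solutions of
\[
\partial_tw_j-\nu_j\Delta w_j+H_j(x,Dw_j)=0,\qquad u_t-\nu\Delta u+K(x,Du)=0,
\]
with the same initial datum. If $u$ is Lipschitz in $x$, uniformly in $t$, then $w_j\to u$ locally uniformly in $\T^n\times[0,T)$.
\end{itemize}
\end{thm}

We have no bounds on the derivatives of $H_j$ or of $w_j$. For this reason we use the comparison principle in the following standard form, where regularity is required on one side only.

\begin{lem}\label{comp}
Let $K$ be continuous and $\nu\ge0$.
\begin{itemize}
\item[(1)] Let $w:\T^n\to[-\infty,\infty)$ be upper semicontinuous, $w\not\equiv-\infty$, and let $u:\T^n\to\R$ be Lipschitz. If $-\nu\Delta w+K(x,P+Dw)\le c'$ and $-\nu\Delta u+K(x,P+Du)\ge c$ in the viscosity sense, then $c\le c'$.
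\item[(2)] Let $u$ be as in Theorem \ref{main}(ii), and let $w$ be a bounded subsolution of the same equation, upper semicontinuous on $\T^n\times[0,T)$. If $w\le u$ at $t=0$, then $w\le u$.
\end{itemize}
The symmetric statements, in which $w$ is a supersolution, also hold.
\end{lem}

\begin{proof}
(1) Let $(x,y)$ maximize $w(x)-u(y)-|x-y|^2/(2\alpha)$. Then $p=(x-y)/\alpha$ satisfies $|p|\le\operatorname{Lip}(u)$. Apply \cite[Theorem 3.2]{CIL}, after truncating $w$ from below at a very negative level, which changes neither the maximum point nor the limiting jets there. We get matrices $A\le B$ with
\[
-\nu\tr A+K(x,P+p)\le c',\qquad-\nu\tr B+K(y,P+p)\ge c.
\]
Thus $c-c'\le K(y,P+p)-K(x,P+p)$, and the right-hand side tends to zero with $\alpha$.

(2) Suppose that $w>u$ somewhere. For small $\sigma>0$, and then all small $\alpha$, the function $w(x,t)-u(y,t)-|x-y|^2/(2\alpha)-\sigma/(T-t)$ attains its maximum at a time $t\in(0,T)$. Again $p=(x-y)/\alpha$ is bounded. Now \cite[Theorem 8.3]{CIL} gives $\sigma/T^2\le K(y,p)-K(x,p)$, which is impossible as $\alpha\to0$.
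\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi_j$ be given by Proposition \ref{move} with $\eta=1/j$. Any $v\in C^\infty(\T^n)$ satisfies the bounds of Proposition \ref{net}(3) for large $j$. So there are continuous functions $v_j^+\to v$ uniformly, such that $v_j^+$ is touched from above at every point $x$ by a polynomial $\pi$ with
\begin{equation}\label{key}
|D\pi(x)-Dv(x)|+|D^2\pi-D^2v(x)|\le\frac1j,\qquad\big|(H_j-K)(x,D\pi(x))\big|\le\frac2j.
\end{equation}
We use $v_j^+$ as a perturbed test function, in the spirit of Evans \cite{Ev2}. For supersolutions one uses $v_j^-$ in the same way.

(i) Let $\psi$ be smooth, and let $w^*-\psi$ have a finite local maximum at $(x_0,t_0)$. Fix $\sigma>0$. By Taylor's formula and Young's inequality, there are $v\in C^\infty(\T^n)$ and $h\in C^\infty(\R)$ with
\[
Dv(x_0)=D\psi(x_0,t_0),\qquad D^2v(x_0)=D^2\psi(x_0,t_0)+\sigma I,\qquad h'(t_0)=\psi_t(x_0,t_0),
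\]
such that $w^*(x,t)-v(x)-h(t)$ has a strict local maximum at $(x_0,t_0)$. Since $v_j^+\to v$ uniformly, along a subsequence $w_j-v_j^+-h$ has local maxima at points $(x_j,t_j)\to(x_0,t_0)$, with $w_j(x_j,t_j)\to w^*(x_0,t_0)$.

Let $\pi_j$ touch $v_j^+$ from above at $x_j$ and satisfy \eqref{key}. Then $w_j-\pi_j-h$ also has a local maximum at $(x_j,t_j)$, and so
\[
h'(t_j)+F_j\big(x_j,t_j,w_j(x_j,t_j),D\pi_j(x_j),D^2\pi_j\big)+H_j(x_j,D\pi_j(x_j))\le0.
\]
Thanks to \eqref{key} we can pass to the limit, obtaining
\[
\psi_t+F(x_0,t_0,w^*,D\psi,D^2\psi+\sigma I)+K(x_0,D\psi)\le0\quad\text{at }(x_0,t_0).
\]
It remains to let $\sigma\to0$.

(ii) Let $g$ be the initial datum, and take $v\in C^\infty(\T^n)$ with $v>g$. Set
\[
C=1+\sup_{j,x}\big(\nu_j|\Delta v(x)|+|K(x,Dv(x))|\big).
\]
We claim that $w_j\le v_j^++Ct$ for all large $j$. This is true at $t=0$. If it failed at a later time, then for some $\sigma>0$ the function $w_j-v_j^+-Ct-\sigma/(T-t)$ would attain its maximum at a point $(x,t)$ with $0<t<T$. Replacing $v_j^+$ by its touching polynomial at $x$, we would get
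\[
C-\nu_j\Delta\pi+H_j(x,D\pi(x))\le0.
\]
For large $j$ this contradicts \eqref{key}, and the claim follows.

A symmetric bound holds from below. Hence $w^*$ and $w_*$ are bounded and, since $v$ is arbitrary, both equal $g$ at $t=0$. By part (i) and Lemma \ref{comp}(2), $w^*\le u\le w_*$ on $\T^n\times[0,T)$. This gives the locally uniform convergence.
\end{proof}

\section{Effective Hamiltonians}

For $\nu\ge0$ we say that $\ov H^{\,\nu}(P)$ \emph{exists} if \eqref{vcell} has a Lipschitz viscosity solution for some value of the constant. This value is unique by Lemma \ref{comp}(1), and we write $\ov H=\ov H^{\,0}$ also when $H$ is not coercive. Testing at the maximum and minimum points of the solution gives
\begin{equation}\label{trivial}
\min_xH(x,P)\le\ov H^{\,\nu}(P)\le\max_xH(x,P).
\end{equation}
A conjugate of $H$ agrees with $H$ outside a compact set. So it inherits coercivity and condition \eqref{growth}, and with them the existence results of Theorem \ref{lpv} and \cite[Theorem 2.1]{CGT}.

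\begin{thm}\label{eff}
Let $H_j$ be as in Theorem \ref{main}, and let $(P_j,\nu_j)\to(P,\nu)$ in $\R^n\times[0,\infty)$. Whenever these constants exist,
\[
\lim_{j\to\infty}\ov{H_j}^{\,\nu_j}(P_j)=\ov K^{\,\nu}(P).
\]
\end{thm}

\begin{proof}
Write $c_j=\ov{H_j}^{\,\nu_j}(P_j)$ and $c=\ov K^{\,\nu}(P)$. Suppose that $c_j\le c'<c$ along a subsequence. Let $u_j$ be corresponding solutions, normalized by $\max u_j=0$. We apply Theorem \ref{main}(i) to the time independent functions $P_j\cdot x+u_j(x)$, with $F_j=-\nu_j\tr D^2w-c'$. Their upper relaxed limit has the form $P\cdot x+w(x)$, where $w$ is periodic, $\max w=0$, and
\[
-\nu\Delta w+K(x,P+Dw)\le c'.
\]
Lemma \ref{comp}(1) yields $c\le c'$, a contradiction. Hence $\liminf c_j\ge c$. Normalizing by $\min u_j=0$ and arguing with supersolutions, we get $\limsup c_j\le c$.
\end{proof}

We give $C(\R^n)$ the topology of locally uniform convergence.

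\begin{cor}\label{dense}
Let $H$ be continuous and coercive, and let $G\in C(\R^n)$. There are $\phi_j\in\Ham$ with $\ov{H\circ\phi_j}\to G$ if and only if $G\ge\min H$. In that case $\phi_j$ can be taken $1/j$-small.
\end{cor}

\begin{proof}
The condition is necessary by \eqref{trivial}. Conversely, take $K(x,p)=G(p)$. Constants solve the cell problems of $K$, so $\ov K^{\,\nu}=G$ for all $\nu\ge0$. By Theorem \ref{eff}, $\ov{H_j}(P_j)\to G(P)$ whenever $P_j\to P$, and this is locally uniform convergence.
\end{proof}

It follows that no nontrivial invariant of the flow can be read continuously from $\ov H$.

\begin{cor}
Let $\mathcal I:C(\R^n)\to\R$ be continuous, and suppose that $\mathcal I(\ov{H\circ\phi})=\mathcal I(\ov H)$ for every smooth coercive $H$ and every $\phi\in\Ham$. Then $\mathcal I$ is constant.
\end{cor}

\begin{proof}
Corollary \ref{dense}, applied to $H=|p|^2-k$, shows that $\mathcal I$ is constant on $\{G\ge-k\}$. These sets increase with $k$ and their union is dense.
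\end{proof}

\section{Non invariance of Mather measures}

A compactly supported measure $\mu$ is invariant under the flow of $H$ exactly when $\int d\psi(X_H)\,d\mu=0$ for all smooth $\psi$.

\begin{thm}\label{noinv}
Let $H$ be smooth, coercive and convex in $p$, and let $R,\eta>0$. There is an $\eta$-small $\phi\in\Ham$ such that, for every $|P|\le R$, no Mather measure for $H\circ\phi$ and $P$ is invariant under the flow of $H\circ\phi$.
\end{thm}

\begin{proof}
By Corollary \ref{dense} with $G=\ov H+2$, there is an $\eta$-small $\phi$ such that $H'=H\circ\phi$ satisfies
\begin{equation}\label{gap}
\ov{H'}(P)\ge\ov H(P)+1\qquad\text{for }|P|\le R.
\end{equation}
Fix such a $P$, set $c=\ov{H'}(P)$, and suppose that $\mu$ is an invariant Mather measure for $H'$ and $P$. By (a) its support is compact. The push-forward $\tilde\mu=\phi_\#\mu$ is invariant under the flow of $H$, and $H=c$ holds $\tilde\mu$-a.e.

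Consider the form $\lambda=(p-P)\cdot dx$. If $f_t$ generates the isotopy $\phi^t$ from the identity to $\phi$, Cartan's formula gives $\frac d{dt}(\phi^t)^*\lambda=d\big[(\lambda(X_{f_t})-f_t)\circ\phi^t\big]$. Hence $\phi^*\lambda=\lambda+dS$ for a smooth function $S$. Since $\phi$ carries $X_{H'}$ to $X_H$,
\[
\int(p-P)\cdot D_pH\,d\tilde\mu=\int(\phi^*\lambda)(X_{H'})\,d\mu=\int(p-P)\cdot D_pH'\,d\mu+\int dS(X_{H'})\,d\mu=0,
\]
where we used (b) and the invariance of $\mu$. For $v\in C^\infty(\T^n)$, the invariance of $\tilde\mu$ gives $\int D_pH\cdot Dv\,d\tilde\mu=0$. Therefore, by convexity,
\[
\max_xH(x,P+Dv)\ge\int\big[H(x,p)+D_pH(x,p)\cdot(P+Dv-p)\big]\,d\tilde\mu=c.
\]
Now let $v$ be a mollification of a solution of \eqref{cell}. By Jensen's inequality, the left-hand side is at most $\ov H(P)+o(1)$ as the mollification parameter tends to zero. Thus $c\le\ov H(P)$, contradicting \eqref{gap}.
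\end{proof}

\begin{rem}
If $H$ also satisfies \eqref{growth}, the construction of \cite[Theorem 5.1]{CGT} applies to $H\circ\phi$. By Theorem \ref{noinv}, its dissipation measures are nonzero for every $|P|\le R$ and along every subsequence. This happens in every dimension, and for a Hamiltonian which equals a convex one outside a set of measure less than $\eta$.
\end{rem}

\section{Exact realization with one more degree of freedom}

In this section the phase space is $\T^{n+1}\times\R^{n+1}$, with positions $(x,y)\in\T^n\times\T$ and momenta $(p,q)\in\R^n\times\R$. The group $\Ham$ refers to this space.

\begin{thm}\label{exact}
Let $H,K:\T^n\times\R^n\to\R$ be smooth and coercive, and set $\widehat H(x,y,p,q)=q+H(x,p)$. For every $R>0$ there are $\phi\in\Ham$ and $c_0\in\R$ such that, for all $|P|,|Q|\le R$, the effective Hamiltonian of $\widehat H\circ\phi$ exists and
\begin{equation}\label{equal}
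\ov{\widehat H\circ\phi}\,(P,Q)=Q+\ov K(P)+c_0.
\end{equation}
Moreover, there is $M>0$ such that \eqref{equal} remains true for $\widehat H=f(q)+H(x,p)$, where $f$ is any smooth function with $f(q)=q$ for $|q|\le M$. In particular, $\widehat H$ can be taken coercive.
\end{thm}

The starting point is the picture in \cite[Section 10]{CGT}: a trajectory runs along the whole of a folded level curve, whereas the gradient of a viscosity solution jumps across the fold. We let the variables $(x,p)$ follow the flow of $K$ on the part of the curve which the solution sees. On the part which it skips, we undo this flow and run that of $H$.

\begin{proof}
For $|P|\le R$ let $u_P$ solve the cell problem of $K$. By \eqref{trivial} and coercivity, there is $L_0\ge R$ such that the functions $P\cdot x+u_P$ are $L_0$-Lipschitz. Let $L$ be a bound for $|H|+|K|$ on $\{|p|\le L_0\}$. Then $|\ov K(P)|\le L$.

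\smallskip\noindent
\textbf{Step 1: the fold.}
Let
\[
\beta(s)=\frac{\sin2\pi s}{\pi},\qquad Y_0(s)=s+\beta(s).
\]
The function $Y_0$ is strictly increasing on $[-\frac13,\frac13]$ and strictly decreasing on $[\frac13,\frac23]$, and $Y_0(s+1)=Y_0(s)+1$. Set $s_1=\frac23$ and $y_0=Y_0(s_1)$. Since $Y_0(0)=0<y_0<Y_0(\frac13)$, there is $s_0\in(0,\frac13)$ with $Y_0(s_0)=y_0$. Then $Y_0>y_0$ on $(s_0,s_1)$, and $Y_0$ is an increasing homeomorphism from $[s_1,s_0+1]$ onto $[y_0,y_0+1]$.

Choose a closed interval $J_0\subset(\frac34,1)$ and two disjoint closed intervals $J_1,J_2\subset(\frac13,\frac23)$. For $i=0,1,2$ let $a_i\in C^\infty(\T)$ be nonnegative, supported in $J_i$, with integral $1$. Fix $\eps>0$ so small that
\begin{equation}\label{eps}
\eps L\max|a_0'|<1,\qquad\eps L\,(\max a_1+\max a_2)\le\min_{J_1\cup J_2}(Y_0-y_0).
\end{equation}
For $|\kappa|\le L$ put $Y_\kappa=Y_0-\eps\kappa a_0$. Since $Y_0'\ge1$ on $J_0$, the function $Y_\kappa$ is again an increasing homeomorphism from $[s_1,s_0+1]$ onto $[y_0,y_0+1]$.

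\smallskip\noindent
\textbf{Step 2: the conjugation.}
Write $z=(x,p)$. If $A\in C^\infty(\T)$, and $E(z)$ is smooth and either coercive or constant, then the Hamiltonian $A(y)E(z)$ has a complete flow. Its time-one map is
\[
T_{A,E}(z,y,q)=\big(\Phi_E^{A(y)}(z),\ y,\ q-A'(y)E(z)\big).
\]
Choose $A_1,A_2,A_3\in C^\infty(\T)$ with
\[
A_1'=1-a_2,\qquad A_2'=a_1-a_0,\qquad A_3'=\beta/\eps.
\]
This is possible because the right-hand sides have mean zero. The function $A_2$ is constant on $J_2$, and we normalize it to vanish there. Then
\[
\widehat H\circ T_{A_1,H}=q+a_2(y)H,\qquad\widehat H\circ T_{A_1,H}\circ T_{A_2,K}=q+(a_0-a_1)(y)K+a_2(y)H.
\]
Let $\Sigma(z,y,q)=(z,y-\eps q,q)$, which is the time-one map of $-\eps q^2/2$, and define
\[
\Psi=T_{A_1,H}\circ T_{A_2,K}\circ T_{A_3,1}\circ\Sigma,\qquad\mathcal H=\widehat H\circ\Psi.
\]
With $s=y-\eps q$, we have $\mathcal H=q-\beta(s)/\eps+(a_0-a_1)(s)K+a_2(s)H$. Lifting $y$ to $\R$, we can write this, for any $\kappa$, as
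\begin{equation}\label{formula}
\mathcal H=\frac{y-Y_\kappa(s)}\eps+a_0(s)\big(K(x,p)-\kappa\big)+a_2(s)H(x,p)-a_1(s)K(x,p).
\end{equation}

\smallskip\noindent
\textbf{Step 3: the solution.}
Define
\[
c_0=-\frac1\eps\int_{s_1}^{s_0+1}\beta\,(1+\beta')\,ds.
\]
Given $|P|,|Q|\le R$, set $\kappa=\ov K(P)$, $c=Q+\kappa+c_0$ and $y_*=y_0+\eps c$. For $y\in[y_*,y_*+1)$ let $S(y)\in[s_1,s_0+1)$ be determined by
\begin{equation}\label{S}
Y_\kappa(S(y))=y-\eps c,
\end{equation}
and extend $S$ by $S(y+1)=S(y)+1$. Then $S$ is continuous outside $y_*+\Z$, and at $y_*$ it jumps up from $s_0$ to $s_1$. Let $W$ be a primitive of the periodic function $(y-S(y))/\eps$. Changing variables by \eqref{S},
\[
W(y_*+1)-W(y_*)=c+\frac1\eps\int_{s_1}^{s_0+1}(Y_\kappa-s)\,Y_\kappa'\,ds=c-c_0-\kappa=Q.
\]
Here we used $(Y_\kappa-s)Y_\kappa'=(Y_\kappa-s)+\frac12\big((Y_\kappa-s)^2\big)'$, and the fact that $a_0$ has integral $1$ over $[s_1,s_0+1]$ and vanishes at its endpoints. Thus
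\[
U(x,y)=P\cdot x+u_P(x)+W(y)
\]
is the sum of $P\cdot x+Qy$ and a periodic Lipschitz function.

We claim that $\mathcal H(x,y,DU)=c$ in the viscosity sense. Let $(p,q)$ be a superdifferential of $U$ at $(x,y)$. Then $p$ is a superdifferential of $P\cdot x+u_P$ at $x$, so $|p|\le L_0$ and $K(x,p)\le\kappa$, and $q$ is a superdifferential of $W$ at $y$. The analogous statements hold for subdifferentials, with $K(x,p)\ge\kappa$. By periodicity there are two cases.

\smallskip\noindent
\emph{Case 1: $y\in(y_*,y_*+1)$.} Here $q=W'(y)$, so $s=S(y)\in(s_1,s_0+1)$ and $a_1(s)=a_2(s)=0$. By \eqref{formula} and \eqref{S},
\[
\mathcal H=c+a_0(s)\big(K(x,p)-\kappa\big).
\]
Since $a_0\ge0$, both viscosity inequalities hold.

\smallskip\noindent
\emph{Case 2: $y=y_*$.} Here $W'$ jumps down. So $W$ has no subdifferentials, and its superdifferentials are the numbers $q=(y_*-s)/\eps$ with $s\in[s_0,s_1]$. On this interval $a_0=0$, and \eqref{formula} gives
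\[
\mathcal H=c-\frac{Y_0(s)-y_0}\eps+a_2(s)H(x,p)-a_1(s)K(x,p)\le c.
\]
The inequality follows from \eqref{eps} if $s\in J_1\cup J_2$, and from $Y_0(s)\ge y_0$ otherwise. This proves the claim.

\smallskip\noindent
\textbf{Step 4: compact support.}
For $|P|,|Q|\le R$, all the sub- and superdifferentials of the functions $U$ lie in one compact subset $Z$ of phase space, and Step 3 involves only the values of $\mathcal H$ on $Z$. Each of the four factors of $\Psi$ is the time-one map of a complete flow. Multiply their generators by cut-off functions equal to $1$ near the compact set swept out by $Z$ under the four successive flows. We obtain $\phi\in\Ham$ with $\phi=\Psi$ on $Z$, and \eqref{equal} follows. The last assertion holds with $M=\max_{\phi(Z)}|q|$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Free motion}
Let $H=|p|^2/2$. The phase space of every conjugate of $H$ is smoothly foliated by invariant Lagrangian tori, and the motion on each of them is linear. Nevertheless, the effective Hamiltonians of these conjugates approximate every continuous function $G\ge0$. For any $R$, one of them has no invariant Mather measure with $|P|\le R$. If instead $H=p_1$, then (A2) is always satisfied. So every Hamilton--Jacobi equation on the torus is a limit, in the sense of Theorem \ref{main}, of conjugates of the transport equation $w_t+w_{x_1}=0$.

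\subsection{Symplectic homogenization}
Viterbo's operator $\mathcal A$ is defined on compactly supported Hamiltonians, and on coercive ones by truncation. It fixes the functions of $p$ alone, and satisfies $\mathcal A(H\circ\phi)=\mathcal A(H)$ for $\phi\in\Ham$. For Tonelli Hamiltonians it coincides with $\ov H$ (see \cite{V}). Let $G_0(p)$ be smooth and coercive, and let $G\ge\min G_0$ be continuous. Corollary \ref{dense} provides smooth, completely integrable Hamiltonians $H_j=G_0\circ\phi_j$ with
\[
\mathcal A(H_j)=G_0\quad\text{for all }j,\qquad\ov{H_j}\to G.
\]
Thus, subject only to $G\ge\min G_0$, the two extensions of Mather's $\alpha$ function can be prescribed independently, one exactly and the other approximately.

\subsection{Flat pieces and smoothness}
For the pendulum $K=p^2/2+\cos2\pi x$, the function $\ov K$ is constant on $[-4/\pi,4/\pi]$, reflecting the separatrices of the hyperbolic equilibrium. By Theorem \ref{exact}, the same flat piece occurs in the slices $Q=\text{constant}$ for a conjugate of a coercive Hamiltonian $f(q)+p^2/2$, whose flow has no hyperbolic orbit. In the same way one reproduces the corners and flat pieces of any $\ov K$ in a bounded region.

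In the opposite direction, let $K=|p|^2/2$, and let $H$ be a smooth coercive Hamiltonian whose flow has positive topological entropy. Then a conjugate of $f(q)+H$ has positive entropy, while its effective Hamiltonian is the polynomial $Q+|P|^2/2+c_0$ on a prescribed ball.

\end{document}
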